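\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof:}\space}{\hfill$\blacksquare$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Uf}{\mathsf{Uf}}

\title{A Short Proof That Funicular Preorders Can Be Prelinearized Without Nonprincipal Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fatalini and Serafin proved, with no large cardinal assumption, that every Borel Cohen-funicular preorder has a prelinearization in a model of $\ZF+\DC$ where all ultrafilters over $\omega$ are principal.
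We give a short proof of their theorem, for the same model.
It rests on a lemma about inserting a point into a total preorder and on an automorphism of order three of Cohen forcing.
The argument also handles all such preorders in a single model.
\end{abstract}

\section{Introduction}

Two familiar uses of the axiom of choice are the extension of filters to ultrafilters and the extension of partial orders to linear orders~\cite{szpilrajn}.
Ultrafilters can be used to linearize orders, so one may ask whether the linearization of a particular definable order already yields an ultrafilter.
For preorders the appropriate notion is a \emph{prelinearization}, a total extension in which strict inequalities stay strict.
We compare its existence with the statement $\Uf(\omega)$ that some ultrafilter over $\omega$ is nonprincipal.

Serafin~\cite{serafin} separated the two for a preorder from social choice theory, using the geometric set theory of Larson and Zapletal~\cite{GST}.
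Fatalini and Serafin~\cite{FS} extended this to all Borel \emph{funicular} preorders; the economic consequences are developed in~\cite{FS2}.
They give one construction over the Solovay model and a second that needs no inaccessible cardinal.
In the second, which follows the pattern of~\cite{BCSWY,fatalini}, one adds a sequence $g$ of $\omega_1$ Cohen reals to $L$ and then forces a prelinearization $\mathcal P$ by approximations.
Their main theorem~\cite[Corollary~5.8]{FS} says that $L(\RR,\mathcal P)$ satisfies $\ZF+\DC+\neg\Uf(\omega)$, under the weaker hypothesis that the preorder is Cohen-funicular.

We reprove that result as Theorem~\ref{thm:main}.
As in~\cite{FS}, an ultrafilter is refuted by amalgamating conditions from three pairwise generic extensions.
This poses two problems, and we solve each more directly.
\begin{enumerate}
\item \emph{Finding the three conditions.}
The proof in~\cite{FS} introduces an auxiliary forcing adapted to a given Cohen condition, analyzes its projections, and builds new models $L[g_i]$.
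It then transfers forcing statements from these models back to $L[g]$, using the structure theory of intermediate extensions.
We stay in $L[g]$ throughout.
One automorphism presents this model as a Cohen extension in three ways, and a zero--one law supplies the three conditions.
No auxiliary forcing, intermediate model theorem or transfer is needed.

\item \emph{Amalgamating them.}
In~\cite{FS} this is an induction on cycles formed by the three conditions together with the given preorder; a cycle argument also appears in the related work of Kowalczyk and Zapletal~\cite[Section~3]{KZ}.
We amalgamate the conditions while ignoring the given preorder, and observe that \emph{every} amalgam respects it (Lemma~\ref{lem:amalgam}).
\end{enumerate}

The use of pairwise generic triples, and the idea of obtaining one from two generic elements of a group and their product, come from~\cite[Chapter~13]{GST}.
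Refuting an ultrafilter by altering Cohen reals goes back to Feferman~\cite{feferman}.
Amalgamation of linear orders is classical, and is used in~\cite[Section~3]{zapletal} to add a linear order to a set with no prescribed relation.

Sections~\ref{sec:prelim} and~\ref{sec:funicular} contain the definitions and elementary facts.
The theorem is proved in Section~\ref{sec:forcing}.
No result of~\cite{FS} or~\cite{GST} is used in the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Order relations}

A \emph{preorder} $R$ is a reflexive, transitive relation on a set, called its \emph{field}.
It is a \emph{prelinear order} if any two points of the field are comparable.
We write $x<_R y$ if $x\mathrel R y$ holds and $y\mathrel R x$ fails.
If both hold, $x$ and $y$ are \emph{$R$-equivalent}.

\begin{dfn}
Let $R$ be a prelinear order on $A$ and $S$ a preorder on $B$.
We say that $R$ \emph{respects} $S$ if for all $x,y\in A\cap B$,
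\[ x\mathrel S y\ \Rightarrow\ x\mathrel R y \qquad\text{and}\qquad x<_S y\ \Rightarrow\ x<_R y. \]
If in addition $A=B$, then $R$ is a \emph{prelinearization} of $S$.
A prelinearization is \emph{classwise} if it has the same equivalence classes as $S$.
\end{dfn}

When $S$ is itself prelinear, $R$ respects $S$ exactly when the two agree on $A\cap B$.
In general, the second implication says that $R$ contains no pair $(y,x)$ with $x<_S y$.
Hence the prelinear orders respecting $S$ are closed under directed unions.

\begin{lemma}[$\ZFC$]\label{lem:insert}
Let $R$ be a prelinear order on $A$ respecting a preorder $S$ on $B$.
Then $R$ is the restriction to $A$ of a prelinear order on $A\cup B$ respecting $S$.
\end{lemma}

\begin{proof}
By transfinite recursion, taking unions at limits, it suffices to insert a single point $b\in B\setminus A$.
If $b$ is $S$-equivalent to a point of $A\cap B$, put $b$ in the $R$-class of that point.
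Otherwise put $b$ strictly above the initial segment
\[ D=\{y\in A : y\mathrel R x\mathrel S b\text{ for some }x\in A\cap B\} \]
and strictly below $A\setminus D$.
The $S$-predecessors of $b$ in $A$ lie in $D$.
No $S$-successor $y$ of $b$ does, since $y\mathrel R x<_S b<_S y$ would contradict that $R$ respects $S$.
\end{proof}

\subsection{General and descriptive set theory}

Our references are~\cite{jech} and~\cite{kechris}.
We take $\RR$ to be $2^\omega$ and identify subsets of $\omega$ with their characteristic functions.
Every Polish space is Borel isomorphic to a Borel subset of $\RR$.
So throughout, $\sqsubseteq$ is a Borel preorder on a Borel set $X\subseteq\RR$, its strict part is $\sqsubset$, and $a$ is a real coding $X$ and $\sqsubseteq$.
The code is interpreted, absolutely, in every model containing $a$.

We recall a standard fact.

\begin{lemma}[$\ZFC$]\label{lem:DC}
For $A\subseteq\RR\times\RR$, the model $N=L(\RR,A)$ satisfies $\ZF+\DC$, and each of its elements is definable from $A$, a real and an ordinal.
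\end{lemma}

\begin{proof}
The construction of the inner model $N$ gives a surjection $F\colon\mathrm{Ord}\times\RR\to N$ definable in $N$ from $A$.
Given an instance of $\DC$ in $N$, choose in $V$ a solution $\langle F(\xi_n,r_n):n<\omega\rangle$, at each step taking $\xi_n$ least possible for the chosen $r_n$.
The sequence $\langle r_n\rangle$ is coded by a real and so lies in $N$, where $\langle\xi_n\rangle$ is recovered from it by recursion.
\end{proof}

\subsection{Cohen forcing}

Let $\CC(I)$ be the poset of finite partial functions from $I$ to $2$, and let $\CC=\CC(\omega)$.
A generic filter is identified with its union, an element of $2^I$.
We picture a $\CC(\omega_1\times\omega)$-generic $g$ over $L$ as a matrix with rows $g_\alpha\in\RR$.
For $\gamma<\omega_1$, let $g\restriction\gamma$ consist of the rows below $\gamma$ and put $M_\gamma=L[g\restriction\gamma]$.
Each $M_\gamma$ has the form $L[x]$ for a real $x$.
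Besides the forcing theorem and the product lemma, we use these textbook facts.
\begin{enumerate}[(a)]
\item By the countable chain condition, every $\omega$-sequence of reals or ordinals in $L[g]$ belongs to some $M_\gamma$.
\item If $c,d$ are mutually generic over $M$, then $M[c]\cap M[d]=M$.
\item A ground model automorphism of a dense subposet carries a generic to a generic giving the same extension.
In particular, this applies to changing finitely many values of a $\CC(I)$-generic.
\end{enumerate}

\section{Funicular preorders}\label{sec:funicular}

\begin{dfn}[{\cite[Definition~5.7]{FS}}]
Let $M$ be an inner model of $\ZF+\DC$ containing $a$.
The preorder $\sqsubseteq$ is \emph{Cohen-funicular over $M$} if $\CC\times\CC$ forces over $M$ that its generic pair $(c,d)$ has the following property:
whenever $x\in M[c]$, $y\in M[d]$ and $x\sqsubseteq y$, some $z\in M$ satisfies $x\sqsubseteq z\sqsubseteq y$.
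\end{dfn}

A preorder is \emph{funicular} if the same holds over $V$ for every product of two posets.
Examples are coordinatewise domination, eventual domination and Turing reducibility~\cite[Lemma~3.2]{FS}.
We shall use the property over the models $M_\gamma$.
The next lemma serves only to show that the choice of model in the hypothesis is immaterial, so that we may just say \emph{Cohen-funicular}.
A similar translation into Baire category occurs in~\cite[Section~4]{KZ}.

\begin{lemma}\label{lem:absolute}
Whether $\sqsubseteq$ is Cohen-funicular over $M$ does not depend on $M$.
\end{lemma}

\begin{proof}
The reals of $M[c]$ are the sets $\sigma[c]=\{n:\exists m\ (n,c\restriction m)\in\sigma\}$, for $\sigma\subseteq\omega\times2^{<\omega}$ in $M$.
As $\CC\times\CC$ is countable, countably many points $z$ suffice for any given pair of names.
Also, a Borel property of $(c,d)$ is forced exactly when it holds on a comeager set.
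So the definition says that $M$ satisfies
\[ \forall\sigma,\tau\ \exists\langle z_n\rangle_{n<\omega}\ \forall^*(c,d)\
\bigl(\sigma[c]\sqsubseteq\tau[d]\ \Rightarrow\ \exists n\ \sigma[c]\sqsubseteq z_n\sqsubseteq\tau[d]\bigr), \]
where $\forall^*$ means ``for comeager many''.
This quantifier preserves Borelness, uniformly in the codes (see~\cite[Theorem~16.1]{kechris} and its proof).
The statement is therefore $\Pi^1_2(a)$, and Shoenfield absoluteness applies.
\end{proof}

\section{Forcing prelinearizations over the Cohen model}\label{sec:forcing}

Fix a $\CC(\omega_1\times\omega)$-generic $g$ over $L$, and a Borel Cohen-funicular preorder $\sqsubseteq$ with code $a\in L[g]$.
We work in $L[g]$ and consider only those $\gamma<\omega_1$ for which $a\in M_\gamma$.

\subsection{Extension and amalgamation}

\begin{dfn}[{\cite[Definition~5.6]{FS}}]
A condition in $\PP$ is a relation $p$ such that, for some real $x$ with $a,p\in L[x]$, $p$ is a prelinearization of the restriction of $\sqsubseteq$ to $X\cap L[x]$.
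We put $q\le p$ if $q\supseteq p$.
\end{dfn}

The poset $\PP$ is definable in $L[g]$ from $a$ alone, without reference to $g$.
Since it is ordered by reverse inclusion, an extension of $p$ may merge equivalence classes of $p$.
Call $p$ \emph{rigid} if this never happens, that is, if every $q\le p$ agrees with $p$ on the field of $p$.

\begin{lemma}\label{lem:extend}
Let $R\in M_\gamma$ be a prelinear order on a subset of $X$ which respects $\sqsubseteq$.
Then $R$ is contained in a rigid condition $p\in M_\gamma$ with field $X\cap M_\gamma$.
\end{lemma}

\begin{proof}
Inside $M_\gamma$, Lemma~\ref{lem:insert} and Zorn's lemma give an inclusion-maximal prelinearization $p\supseteq R$ of $\sqsubseteq$.
Suppose that $x<_p y$ and that some $q\le p$ makes $x$ and $y$ equivalent.
The interval $J=\{z:x\mathrel p z\mathrel p y\}$ then lies in one $q$-class, so no two of its points are related by $\sqsubset$.
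Thus $p\cup(J\times J)$ is a larger prelinearization in $M_\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
The poset $\PP$ is $\sigma$-closed, and forces that the union of its generic filter is a prelinearization of $\sqsubseteq$.
\end{lemma}

\begin{proof}
A condition is determined by a real $x$ and its position in the canonical wellorder of $L[x]$.
By~(a), any $\omega$-sequence of conditions therefore belongs to some $M_\gamma$.
If the sequence is decreasing, Lemma~\ref{lem:extend} applied to its union gives a lower bound.
So $\PP$ is $\sigma$-closed and adds no reals.
The union of the generic filter is a directed union of prelinear orders respecting $\sqsubseteq$.
Its field is $X$, because by~(a) and Lemma~\ref{lem:extend} each point of $X$ is in the field of densely many conditions.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $M=M_\gamma$ and let $p$ be a rigid condition with field $X\cap M$.
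Let $c_0,c_1,c_2\in L[g]$ be Cohen reals, pairwise mutually generic over $M$.
If $q_i\le p$ has field $X\cap M[c_i]$ for each $i<3$, then $q_0,q_1,q_2$ have a common extension.
\end{lemma}

\begin{proof}
By~(b), any two of the three fields intersect in $X\cap M$, and there each $q_i$ agrees with $p$.
Work in some $M_\eta$ containing the three conditions.
Applying Lemma~\ref{lem:insert} to $q_0$ and $q_1$, and then to the result and $q_2$, we get a prelinear order $R$ on the union of the fields which restricts to each $q_i$.
By Lemma~\ref{lem:extend} it is enough to check that $R$ respects $\sqsubseteq$.

Let $x\sqsubseteq y$ with $x\in M[c_i]$ and $y\in M[c_j]$.
The case $i=j$ is clear.
If $i\ne j$, take $z\in M$ with $x\sqsubseteq z\sqsubseteq y$.
Then $x\mathrel{q_i}z\mathrel{q_j}y$, so $x\mathrel R y$.
If $x\sqsubset y$, then $x\sqsubset z$ or $z\sqsubset y$, so one of these two steps is strict and $x<_R y$.
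\end{proof}

\subsection{Free ultrafilters and a symmetry of order three}

\begin{thm}[{Fatalini and Serafin~\cite[Corollary~5.8]{FS}}]\label{thm:main}
Let $g$ be $\CC(\omega_1\times\omega)$-generic over $L$, let $\sqsubseteq$ be a Borel Cohen-funicular preorder in $L[g]$, and let $h$ be $\PP$-generic over $L[g]$.
With $\mathcal P=\bigcup h$,
\[ L(\RR,\mathcal P)^{L[g,h]}\models\ZF+\DC+\neg\Uf(\omega)+\text{``$\mathcal P$ is a prelinearization of $\sqsubseteq$''}. \]
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:DC} and~\ref{lem:generic}, only $\neg\Uf(\omega)$ remains.
Suppose the model contains a nonprincipal ultrafilter over $\omega$, and let $\lambda\colon2^\omega\to2$ be the limit along it.
Then, with addition modulo $2$,
\begin{equation}\label{eq:lambda}
\lambda\text{ is additive, ignores finite changes, and sends }(1,1,\dots)\text{ to }1.
\end{equation}
The function $\lambda$ is definable in $L[g,h]$ from $\mathcal P$, a real $r\in L[g]$ and an ordinal $\xi$.
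Let $\dot\lambda$ stand for this definition in the forcing language.
The relation $q\Vdash\dot\lambda(\check b)=i$, in the variables $q,b,i$, is then definable in $L[g]$ from $a,r,\xi$.
By Lemma~\ref{lem:extend} there are a model $M=M_\gamma$ containing $r$ and a rigid condition $p\in M$, with field $X\cap M$, which forces that $\dot\lambda$ is a function satisfying~\eqref{eq:lambda}.

\medskip
\textbf{Step I: The symmetry.}
Choose $q\le p$ and $\varepsilon\in2$ with $q\Vdash\dot\lambda(\check g_\gamma)=\varepsilon$.
Extending $q$, we may assume that its field is $X\cap M_{\gamma+\delta}$, where $0<\delta<\omega_1$.
Put $I=\delta\times\omega$.
Split the rows of $g$ from $\gamma$ onward into the first $\delta$ rows $u\in2^I$, the next $\delta$ rows $v\in2^I$, and the remainder $k$.
Thus $(u,v,k)$ is generic over $M$ for $\CC(I)\times\CC(I)\times\CC(\omega_1\times\omega)$, with $M[u]=M_{\gamma+\delta}$ and $M[u,v,k]=L[g]$.
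Define, pointwise modulo $2$,
\[ w=u+v+\varepsilon+1. \]
The map $(s,t)\mapsto(t,\,s+t+\varepsilon+1)$ is an automorphism of order three of the dense set of pairs in $\CC(I)\times\CC(I)$ with equal domains.
By~(c), each of
\[ (u,v,k),\qquad(v,w,k),\qquad(w,u,k) \]
is generic over $M$ and generates the \emph{same} model $L[g]$.
In particular $u,v,w$ are pairwise mutually generic over $M$.
As $I$ is countable in $M$, we may regard them as Cohen reals.

\medskip
\textbf{Step II: A zero--one law.}
Write $t_0$ for the first row of $t\in2^I$.
Call $t$ \emph{good} if some condition below $p$ with field $X\cap M[t]$ forces $\dot\lambda(\check t_0)=\varepsilon$.
Goodness is defined in $L[g]$ by a formula whose parameters $a,r,\xi,p,\varepsilon,g\restriction\gamma$ all lie in $M$.
It is invariant under finite changes of $t$, because these do not alter $M[t]$ and $p$ forces~\eqref{eq:lambda}.

\begin{claim}
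Each of $u,v,w$ is good.
\end{claim}
\begin{claimproof}
The condition $q$ witnesses that $u$ is good.
So some finite part of $(u,v,k)$ forces over $M$ that the first component of the generic is good.
Change finitely many values of $(v,w,k)$ so that it contains this finite part.
The resulting triple is still generic over $M$ and still generates $L[g]$, so its first component is good.
That component differs finitely from $v$, so $v$ is good.
The same argument applied to $(w,u,k)$ shows that $w$ is good.
\end{claimproof}

By Lemma~\ref{lem:amalgam}, three conditions witnessing the claim have a common extension.
It forces that $\dot\lambda$ takes the value $\varepsilon$ at each of $u_0,v_0,w_0$.
By~\eqref{eq:lambda} it then forces
\[ \varepsilon=\dot\lambda(\check w_0)=\dot\lambda(\check u_0)+\dot\lambda(\check v_0)+\varepsilon+1=\varepsilon+1, \]
which is a contradiction.
\end{proof}

\begin{rmk}
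The proof is unchanged if the ground model $L$ is replaced by $L[a]$, so it applies to a preorder with an arbitrary Borel code.
Since funicular preorders are Cohen-funicular, this also gives the consistency result obtained from an inaccessible cardinal in~\cite[Corollary~4.4]{FS}.
\end{rmk}

\begin{cor}\label{cor:all}
If $\ZF$ is consistent, then so is $\ZF+\DC+\neg\Uf(\omega)$ together with the statement that every Borel Cohen-funicular preorder has a classwise prelinearization.
\end{cor}

\begin{proof}
Form the disjoint sum of all these preorders.
Its points are the pairs $(b,x)$, where $b$ codes a Borel Cohen-funicular preorder $\sqsubseteq_b$ with $x$ in its field, and $(b,x)\sqsubseteq(b',y)$ means that $b=b'$ and $x\sqsubseteq_b y$.
By Lemma~\ref{lem:absolute}, this parameter-free definition is absolute between the models under consideration.
The sum is Cohen-funicular over each $M_\gamma$: if comparable points $(b,x)$ and $(b,y)$ lie in mutually generic Cohen extensions of $M_\gamma$, then $b\in M_\gamma$, and we can interpolate in $\sqsubseteq_b$.
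Only absoluteness and interpolation were used in this section, so Theorem~\ref{thm:main} holds for the sum.

To make $\mathcal P$ classwise, admit only classwise prelinearizations as conditions.
These are automatically rigid, so the appeal to Zorn's lemma in Lemma~\ref{lem:extend} is omitted.
The other constructions stay classwise, because Lemma~\ref{lem:insert} puts a new point in an old class only when it is $S$-equivalent to a member of that class.
\end{proof}

\section{Outlook}

Funicularity entered the proof of Theorem~\ref{thm:main} only in the last paragraph of the proof of Lemma~\ref{lem:amalgam}.
Without it an amalgam need not respect the preorder, and our argument does not settle the following problem, raised in~\cite{serafin} and, in a broader form, in~\cite{FS}.

\begin{quest}
Does every Borel preorder have a prelinearization in some model of $\ZF+\DC+\neg\Uf(\omega)$?
\end{quest}

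\end{document}
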